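\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\AAA}{{\mathscr{A}}}
\newcommand{\EEE}{{\mathscr{E}}}
\newcommand{\FFF}{{\mathscr{F}}}
\newcommand{\KKK}{{\mathscr{K}}}
\newcommand{\MMM}{{\mathscr{M}}}
\newcommand{\NNN}{{\mathscr{N}}}
\newcommand{\OOO}{{\mathscr{O}}}
\newcommand{\QQQ}{{\mathscr{Q}}}
\newcommand{\SSS}{{\mathscr{S}}}
\newcommand{\UUU}{{\mathscr{U}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\OGr}{\operatorname{OGr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ann}{\operatorname{Ann}}
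\newcommand{\Ku}{\operatorname{Ku}}
\newcommand{\df}{\operatorname{def}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{sit}[equation]{}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Families of cylindrical Fano varieties of index one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every smooth member of a locally complete family of Fano
fourfolds of Picard rank 1 and index 1 contains a cylinder. We find three
more families of cylindrical fourfolds of Picard rank 1 and index 1 among
the K\"uchle fourfolds. We also construct smooth cylindrical Fano varieties
of Picard rank 1 and index 1 in infinitely many dimensions. The anticanonical
cones over all these varieties carry effective $\Ga$-actions.
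\end{abstract}
\maketitle

\section*{Introduction}

We work over $\CC$. A {\em cylinder} in a variety $X$ is a nonempty Zariski
open subset of the form $Z\times\A^1$, and $X$ is {\em cylindrical} if it has
one. For a smooth projective $X$ with $\Pic(X)\simeq\ZZ$, this property is
equivalent to the existence of an effective $\Ga$-action on the affine cone
over $X$ \cite{KPZ13}. When such an $X$ is Fano, its {\em index} is the
integer $r$ with $-K_X\sim rH$, where $H$ is the ample generator of $\Pic(X)$.

In dimension 3, cylinders occur for every index. In index 1, all Fano
threefolds of genus $12$ are cylindrical \cite{KPZ11}, and so are all those
of genus $9$ and $10$ \cite{Vi}.

In dimension 4, Prokhorov and Zaidenberg \cite{PZ1} found cylinders in the
del Pezzo fourfolds of degree $4$ and $5$ and in special Mukai fourfolds of
genus $7$ and $8$. Further Mukai fourfolds were treated in \cite{PZ2, HHT}.
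Those of genus $10$ contain $\A^4$ \cite{PZ3}, and Hoff and Truong \cite{HT}
obtained $\A^2$-cylinders in genus $7$, $8$ and $9$. All these fourfolds have
index at least $2$. Cheltsov, Park, Prokhorov and Zaidenberg
\cite[Problem 1.9]{CPPZ} ask for a smooth cylindrical Fano variety $X$ of
dimension at least $4$ with $\Pic(X)=\ZZ\cdot K_X$.

We show that there is a whole deformation family of such fourfolds, and that
such varieties exist in arbitrarily large dimension. To state the results, let
$\UUU$ and $\QQQ$ be the tautological subbundle and quotient bundle on a
Grassmannian, and let $\SSS$ be the globally generated spinor bundle of rank
$2$ on the orthogonal Grassmannian $\OGr(3,9)$. We write $X_d$ for any smooth
fourfold which is the zero scheme of a section of the bundle $\EEE$ on the
variety $G$ in the following table.
\[
\begin{array}{c|c|c|c}
d & G & \EEE & \text{name}\\ \hline
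116 & \OGr(3,9) & \SSS^{\oplus4} & \text{spinor fourfold}\\
72 & \Gr(4,7) & (\Lambda^3\UUU^*)^{\oplus2} & \text{K\"uchle fourfold (c3)}\\
66 & \Gr(3,7) & \Lambda^2\UUU^*\oplus\Lambda^3\QQQ\oplus\OOO(1)
& \text{K\"uchle fourfold (c5)}\\
61 & \Gr(3,7) & (\Lambda^2\UUU^*)^{\oplus2}\oplus\OOO(1)^{\oplus2}
& \text{K\"uchle fourfold (c6)}
\end{array}
\]
Each $X_d$ is a Fano fourfold of degree $d$, and its Picard group is generated
by the Pl\"ucker class $H=-K_{X_d}$. For general sections this is due to
Frassineti \cite[\S 5]{Fr} if $d=116$, and to K\"uchle \cite{Kue} otherwise
(see also \cite{Ku15}); it extends to every $X_d$ by deformation. The
fourfolds $X_{116}$ form a locally complete family \cite[\S 5]{Fr}.

\begin{theorem}\label{thm:main}
The following smooth Fano fourfolds of Picard rank $1$ and index $1$ are
cylindrical:
\begin{enumerate}
\item[(i)] all the fourfolds $X_{116}$;
\item[(ii)] the members of a family of fourfolds $X_{72}$ of codimension $5$;
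\item[(iii)] the members of a family of fourfolds $X_{66}$ of codimension $5$;
\item[(iv)] the members of a family of fourfolds $X_{61}$ of codimension $4$.
\end{enumerate}
The codimensions are taken in the parameter space $H^0(G,\EEE)$.
\end{theorem}

\begin{theorem}\label{thm:high}
For every odd integer $b\ge5$ there is a smooth cylindrical Fano variety $X$
of dimension $b^2-b-3$ with $\Pic(X)=\ZZ\cdot K_X$.
\end{theorem}

For Theorem \ref{thm:main} we choose a flag such that, in the associated
affine chart of $G$, the equations of $X$ can be solved by linear algebra.
In (ii)--(iv) we impose the flag and have to check smoothness. In (i) a Chern
class argument shows that a suitable flag always exists.

The varieties in Theorem \ref{thm:high} are Abel--Jacobi fibers of moduli
spaces of stable objects on a cubic threefold. Li, Lin, Pertusi and Zhao
\cite{LLPZ} proved that they are Fano with primitive canonical class, and left
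their Picard rank open. We describe them up to codimension $2$, which yields
both the Picard rank and the cylinder.

\begin{remark}
(a) The fourfolds in Theorem \ref{thm:main} are rational by
\cite[Corollary 1.6]{CPPZ}.

(b) It is expected in \cite{CPPZ} that examples exist in every dimension
$n\ge4$. We reach only $n=4,17,39,69,\dots$. We do not decide whether a
general $X_{72}$, $X_{66}$ or $X_{61}$ is cylindrical, nor the question of
\cite{PZ1} about cubic fourfolds.
\end{remark}

Section \ref{sec:prelim} contains three general lemmas. Items (i)--(iv) of
Theorem \ref{thm:main} are Theorems \ref{thm:116}, \ref{thm:72}, \ref{thm:66}
and \ref{thm:61} in sections \ref{sec:116}--\ref{sec:66}. Theorem
\ref{thm:high} is proved in section \ref{sec:high}, which is independent of
the others.

\section{Preliminaries}\label{sec:prelim}

\begin{sit}{\bf Notation.}
We write $\NNN_{C/X}$ for the normal bundle of $C$ in $X$, and
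$\langle\,\cdot\,\rangle$ for the linear span. For a subspace $U\subset V$ we
let $U^\perp\subset V^*$ be its annihilator. Thus the cotangent space of a
Grassmannian at $U$ is $U\otimes U^\perp$.
\end{sit}

\begin{lemma}\label{lem:linear}
Let $Y\subset\A^l\times\A^m\times\A^n$ be an irreducible variety given, in
coordinates $(z,u,\gamma)$, by polynomial equations
\[
P(z,u)=0,\qquad M(z,u)\,\gamma=c(z,u),
\]
where $P$ and $c$ are vectors, $M$ is a matrix, and $P$ has degree at most $1$
in $u$. Then $Y$ is cylindrical in each of the following cases:
\begin{enumerate}
\item[(a)] $M$ has a nonzero kernel at every point of $Y$;
\item[(b)] $M$ is square, $\det M$ has degree at most $1$ in $u$, and
$\dim Y\ge l+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The solutions of a solvable linear system of constant rank over a variety form
a Zariski locally trivial bundle of affine spaces. In case (a) we apply this
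over a dense open subset of the image of $Y$ in $\A^l\times\A^m$.

In case (b) we may assume, by (a), that $\det M$ does not vanish identically on
$Y$. Over a dense open subset $Z$ of the image of $Y$ in $\A^l$, the equations
$P=0$ define a product $Z\times\A^k$. The open subset $\{\det M\ne0\}$ of this
product is isomorphic to an open subset of $Y$. Hence $k\ge2$. After shrinking
$Z$ and a linear change of coordinates, $\det M$ involves at most one of the
$k$ coordinates. So this open subset is a cylinder.
\end{proof}

\begin{sit}\label{sit:bertini}
Let $\EEE$ be a vector bundle on a smooth projective variety $G$, and let
$L\subset H^0(G,\EEE)$ be a subspace. For $U\in G$ let
$L_U^\perp\subset\EEE_U^*$ be the annihilator of the values of $L$ at $U$, and
let $r(U)$ be its codimension. For $\lambda\in L_U^\perp$ put
\[
N(\lambda)=\{\lambda\circ ds_U\mid s\in L,\ s(U)=0\}\subset T_U^*G,
\qquad \rho(\lambda)=\dim N(\lambda).
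\]
We call a pair $(U,[\lambda])$ with $0\ne\lambda\in L_U^\perp$ {\em bad} for
$s$ if $s(U)=0$ and $\lambda\circ ds_U=0$.
\end{sit}

\begin{lemma}\label{lem:bertini}
For a general $s\in L$, the zero scheme of $s$ is smooth of codimension
$\rk\EEE$ at each point which does not occur in a bad pair. In a given
$d$-dimensional family of pairs with $r(U)+\rho(\lambda)\ge e$, those which
are bad for a general $s$ form a set of dimension at most $d-e$.
\end{lemma}

\begin{proof}
If $s(U)=0$ and $U$ occurs in no pair bad for $s$, then the universal section
on $G\times L$ is transverse to zero at $(U,s)$. So the first assertion follows
from generic smoothness. The second holds since a pair imposes
$r(U)+\rho(\lambda)$ independent linear conditions on $s$.
\end{proof}

The next argument follows the count of planes in \cite[\S 4]{PZ1}.

\begin{lemma}\label{lem:planes}
A fourfold $X_{72}$ contains only finitely many planes
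$\{U\mid V_3\subset U\subset V_6\}$. A fourfold $X_{66}$ or $X_{61}$ contains
only finitely many planes $\{U\mid V_2\subset U\subset V_5\}$. Here
$\dim V_i=i$.
\end{lemma}

\begin{proof}
Let $\Pi\subset X$ be such a plane and $h$ the class of a line on it. Then
\[
c(\NNN_{\Pi/X})=c(\NNN_{\Pi/G})\,c(\EEE|_\Pi)^{-1}=(1-h^2)^{-j}(1+h)^{-2},
\]
where $j=3,1,2$ for $d=72,66,61$, respectively. So $\Pi^2=3+j>1$. Two planes
with a single common point meet transversally in $X$. Hence two distinct
members of an irreducible family of such planes must meet in a line. Being of
the same type, they span a $\PP^3$ contained in $G$.

On any line $\EEE$ splits into summands $\OOO$ and $\OOO(1)$. A general line in
our $\PP^3$ has two points in $X$, so it lies in $X$. Thus $\PP^3\subset X$,
which is impossible as the degree of every divisor on $X$ is divisible by $d$.
\end{proof}

\section{The spinor fourfolds of degree 116}\label{sec:116}

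\begin{theorem}\label{thm:116}
Every fourfold $X=X_{116}$ is cylindrical.
\end{theorem}

We first find a flag adapted to $X$. We then write the equations of $X$ in the
corresponding chart.

\begin{sit}
Let $V$ be a nondegenerate quadratic space of dimension $9$, and let $\Delta$
be its spinor module, of dimension $16$. For an isotropic subspace $U\subset V$
put $\Delta_U=\{\psi\in\Delta\mid U\cdot\psi=0\}$. If $\dim U=3$, then
$\Delta_U$ is the fiber of $\SSS^*$ at $U$. We have $H^0(\SSS)=\Delta^*$, so
\[
X=\{U\in\OGr(3,V)\mid A\text{ vanishes on }\Delta_U\}
\]
for a four-dimensional subspace $A\subset\Delta^*$.

Let $T\subset V$ be an isotropic subspace of dimension $4$. A splitting
$V=T\oplus\CC e\oplus T^*$ identifies $\Delta$ with $\Lambda^\bullet T$. Here
$T$ acts by exterior multiplication, $T^*$ by contraction, and $e$ by $(-1)^k$
on $\Lambda^kT$. The subspaces $\Lambda^{\ge k}T$ do not depend on the
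splitting. For a two-dimensional subspace $W\subset T$ we have
$\Delta_W=\Lambda^2W\wedge\Lambda^\bullet T$. Put
\[
R_3=\Delta_W\cap\Lambda^{\ge3}T,\qquad
R_6=\Delta_W+\Lambda^{\ge3}T=\Lambda^2W\oplus\Lambda^{\ge3}T,
\]
so that $\dim R_i=i$. We say that the flag $W\subset T$ is {\em special} if $A$
vanishes on $R_3$ and some two-dimensional subspace of $A$ vanishes on $R_6$.
\end{sit}

\begin{lemma}\label{lem:hypersurface}
The subspaces $A'\in\Gr(3,\Delta^*)$ which vanish on $\Delta_W$ for some
$W\in\OGr(2,V)$ form a hypersurface.
\end{lemma}

\begin{proof}
The pairs $(W,A')$ form an irreducible projective variety of dimension
$11+27=38$, while $\dim\Gr(3,\Delta^*)=39$. So it suffices to find three
elements of $\Delta^*$ which, as sections of the bundle with fibers
$\Delta_W^*$, have an isolated common zero $W$.

Write $V=W\oplus V_5\oplus W^*$ and $\Delta=\Lambda^\bullet W\otimes\Delta'$,
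where $\Delta'\simeq\Delta'^*$ is the four-dimensional spinor module of $V_5$.
The tangent space of $\OGr(2,V)$ at $W$ is
$(W^*\otimes V_5)\oplus\Lambda^2W^*\simeq V_5^{\oplus2}\oplus\CC$. A functional
vanishing on $\Delta_W=\Lambda^2W\otimes\Delta'$ is an arbitrary triple
$s_1,s_2,s_0\in\Delta'$. With suitable signs, its differential at $W$ is
\[
(p_1,p_2,t)\longmapsto p_1\cdot s_1+p_2\cdot s_2+t\,s_0\in\Delta'.
\]

The group $\operatorname{Spin}(V_5)=\operatorname{Sp}(\Delta')$ is transitive
on nonzero spinors, and each of them has a two-dimensional annihilator in
$V_5$. For general $s,s'\in\Delta'$ we have $\Ann(s)\cap\Ann(s')=0$, so the
space $\Ann(s)\cdot s'$ has dimension $2$. For a general
$g\in\operatorname{Sp}(\Delta')$ this space is complementary to its translate
$\Ann(gs)\cdot gs'$. Take three functionals with
\[
(s_1,s_2)=(s,0),\quad(0,gs),\quad(s',gs').
\]
Their differentials define an injective map
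$V_5^{\oplus2}\to\Delta'^{\oplus3}$. For general components $s_0$ the map is
injective on the whole tangent space, since $11\le12$. Thus $W$ is an isolated
common zero.
\end{proof}

\begin{proposition}\label{prop:flag}
Every four-dimensional subspace $A\subset\Delta^*$ admits a special flag.
\end{proposition}

\begin{proof}
The hypersurface of Lemma \ref{lem:hypersurface} is ample, so it meets
$\Gr(3,A)\simeq\PP^3$ in dimension at least $2$. If $A'\in\Gr(3,A)$ vanishes on
$\Delta_W$, then $A$ vanishes on a hyperplane in $\Delta_W$. By transitivity of
$\operatorname{Sp}(\Delta')$, every hyperplane in $\Delta_W$ is the space $R_3$
of some flag $W\subset T$. Hence there is a smooth projective surface $F$,
generically finite over its image in $\Gr(3,A)$, which carries a family of
triples $(W\subset T,A')$ such that $A'$ vanishes on $\Delta_W$ and $A$
vanishes on $R_3$.

Suppose that none of these flags is special. Then the map of bundles
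\[
A\otimes\OOO_F\longrightarrow(R_6/R_3)^*
=(\Lambda^{\ge3}T/R_3)^*\oplus(\Delta_W/R_3)^*
\]
is surjective. The summands have ranks $2$ and $1$. The second summand $\MMM$
is isomorphic to $A/A'$, the pullback of $\OOO_{\PP^3}(1)$. The kernel $\KKK$
of the map to the first summand is a subbundle of rank $2$ which surjects onto
$\MMM$. So $\KKK^*\otimes\MMM$ has a nowhere vanishing section, and
\[
0=c_2(\KKK^*\otimes\MMM)=c_2(\KKK^*)+c_1(\KKK^*)\,c_1(\MMM)+c_1(\MMM)^2.
\]
The first two terms are nonnegative because $\KKK^*$ and $\MMM$ are globally
generated. The last term is positive by the choice of $F$. This is a
contradiction.
\end{proof}

\begin{lemma}\label{lem:meets}
For every isotropic subspace $T\subset V$ of dimension $4$, a general point
$U\in X$ satisfies $U\cap T=0$.
\end{lemma}

\begin{proof}
We first note that $c_3(\UUU^*|_X)\ne0$. A general section of $\UUU^*$ vanishes
along $\OGr(3,8)$, which is a $\PP^3$-bundle over each of the two spinor
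quadrics $Q^6$. Let $h_1,h_2$ be their hyperplane classes. The bundle $\SSS$
restricts to $\OOO(h_1)\oplus\OOO(h_2)$, and $h_1^5h_2^4=h_1^4h_2^5=4$. Hence
$c_3(\UUU^*)\cdot H\cdot[X]=(h_1h_2)^4(h_1+h_2)=8$.

Suppose the lemma fails. Let $T'\subset T$ be the span of the spaces $U\cap T$
for general $U\in X$. The kernel $\KKK$ of $\UUU|_X\to(V/T')\otimes\OOO_X$ is
nonzero, with general fiber $U\cap T$. Both $\KKK$ and $(\UUU|_X)/\KKK$ are
subsheaves of trivial bundles. The first Chern class of such a subsheaf is a
nonpositive multiple of $H$, and it vanishes only if the general fiber is a
constant subspace. The two classes add up to $-H$, so one of them is zero.

If $c_1(\KKK)=0$, then all $U\in X$ contain a fixed nonzero vector, contrary to
$c_3(\UUU^*|_X)\ne0$. Otherwise $T''=U+T'$ is the same for all general $U$.
Each $U\cap T$ is orthogonal to $U+T'=T''$, hence so is $T'$. Therefore $T''$
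is isotropic, and $\dim T''\le4$. This contradicts $X\subset\Gr(3,T'')$.
\end{proof}

\begin{sit}\label{sit:chart}{\bf Charts.}
The unipotent radical of the stabilizer of $T$ consists of the Clifford
elements $\exp(b)(1+xe)$ with $b\in\Lambda^2T$ and $x\in T$. It acts simply
transitively on the isotropic four-dimensional subspaces meeting $T$ trivially.

Let $U\in\OGr(3,V)$ satisfy $U\cap T=0$. The vectors of $T$ orthogonal to $U$
form a line $\langle y\rangle$. Among the isotropic four-dimensional subspaces
containing $U$, only $U+\langle y\rangle$ meets $T$ nontrivially. So $U$ is a
translate of the hyperplane $y^\perp\subset T^*$, whose stabilizer in the
unipotent radical is $\{1+tye\mid t\in\CC\}$. As
$\Delta_{y^\perp}=\langle1,y\rangle$, we obtain
\[
\Delta_U=\exp(b)\wedge\langle 1+x,\ y+y\wedge x\rangle .
\]
Fix a basis $w_1,\dots,w_4$ of $T$. The open set $\{U\cap T=0\}$ is then
covered by four charts $O_i\simeq\A^{12}$ with coordinates $(x,y,b)$,
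normalized by $y_i=1$ and $x_i=0$.
\end{sit}

\begin{proof}[Proof of Theorem \textup{\ref{thm:116}}]
Choose a special flag $W\subset T$ and a basis with
$W=\langle w_1,w_2\rangle$. Choose a basis $\delta_1,\dots,\delta_4$ of $A$
such that $\delta_1,\delta_2$ vanish on $R_6$. All the $\delta_j$ vanish on
$\Lambda^4T$. Thus in $O_i$ the equations of $X$ are
\begin{equation}\label{eq:first}
\delta_j(y+y\wedge x)=0\qquad(j=1,2)
\end{equation}
and
\begin{equation}\label{eq:second}
\begin{aligned}
\delta_j(b)&=-\delta_j(1+x) &&(j=1,2),\\
\delta_j(b+b\wedge x)&=-\delta_j(1+x) &&(j=3,4),\\
\delta_j(b\wedge y)&=-\delta_j(y+y\wedge x) &&(j=3,4).
\end{aligned}
\end{equation}
The system \eqref{eq:second} is linear in $b$, with a $6\times6$ matrix
$M(x,y)$. Write $b=b_0+\beta\,w_3\wedge w_4$ with $b_0\in W\wedge T$. Then
$b_0\wedge W\subset R_3$, so all the $\delta_j$ vanish on $b_0\wedge W$.

Suppose that $X$ meets $O_3$ or $O_4$, and work in that chart. Let $u\in\A^4$
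consist of the $W$-components of $x$ and $y$, and let $z\in\A^2$ consist of
their remaining free coordinates. The equations \eqref{eq:first} have degree at
most $1$ in $u$, since $\delta_1,\delta_2$ vanish on $\Lambda^2W$. Only the
column of $M$ corresponding to $\beta$ depends on $u$, and it has degree at
most $1$. Hence Lemma \ref{lem:linear}(b) applies.

Otherwise $X$ meets $O_1$ or $O_2$ by Lemma \ref{lem:meets}, and $y\in W$ at
every point of the intersection. There the last two equations in
\eqref{eq:second} do not involve $b_0$, so $M$ is degenerate. Hence Lemma
\ref{lem:linear}(a) applies, with $z=(x,y)$.
\end{proof}

\section{Cylindrical K\"uchle fourfolds of degree 72}\label{sec:72}

Let $\dim V=7$, and fix a flag $V_3\subset V_6\subset V$. Put
$R=\Lambda^2V_3\wedge V_6$, a space of dimension $10$. Let $L$ be the space of
pairs $(\omega_1,\omega_2)$ of $3$-forms on $V$ vanishing on $R$. These are the
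sections of $(\Lambda^3\UUU^*)^{\oplus2}$ which vanish on the plane
$\Pi=\{U\mid V_3\subset U\subset V_6\}$ in $\Gr(4,V)$.

\begin{proposition}\label{prop:72}
The zero scheme $X$ of a general element of $L$ is a smooth fourfold, and its
general point $U$ satisfies $U\cap V_3=0$.
\end{proposition}

\begin{proof}
We use the notation of \ref{sit:bertini}. Stratify $\Gr(4,V)$ by
$p=\dim U\cap V_3$ and $q=\dim U\cap V_6$. An element of $L_U^\perp$ is a pair
$\lambda=(\lambda_1,\lambda_2)$ with
\[
\lambda_j\in\Lambda^3U\cap R=\Lambda^2(U\cap V_3)\wedge(U\cap V_6).
\]
So $L_U^\perp=0$ for $p\le1$. The number $\rho(\lambda)$ is the rank of the map
$g\mapsto(g\lambda_1,g\lambda_2)$ from $\Hom(U,V/U)$ to
$(\Lambda^3V/(R+\Lambda^3U))^{\oplus2}$, where $g$ acts as a derivation. We use
bases $a_1,a_2,a_3,b_1,b_2,b_3,c$ of $V$ adapted to the flag and to $U$.

{\em Case $(p,q)=(2,3)$.} The stratum has dimension $8$, and $r=6$. Here
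$U=\langle a_1,a_2,b_1,c\rangle$, both $\lambda_j$ are multiples of
$a_1\wedge a_2\wedge b_1$, and $[\lambda]\in\PP^1$. Replacing $a_1$ or $a_2$ by
$b_2$ or $b_3$ gives $\rho=4$, and $8+1<6+4$.

{\em Case $(2,4)$.} The dimension is $6$, and $r=4$. Here
$U=\langle a_1,a_2,b_1,b_2\rangle$ and $[\lambda]\in\PP^3$. In
$a_1\wedge a_2\wedge b_1$ we may replace $a_i$ by $b_3$ or $c$, and $b_1$ by
$c$. So $\rho=5$ on the surface in $\PP^3$ where the $\lambda_j$ are
proportional, and $\rho=6$ elsewhere. We have $6+2<4+5$ and $6+3<4+6$.

{\em Case $(3,3)$.} The dimension is $3$ and $r=6$, so $X$ misses this stratum.

{\em Case $(3,4)$.} The stratum is $\Pi$, and $r=0$. Write
$\lambda_j=t_j\,a_1\wedge a_2\wedge a_3+\kappa_j\wedge b_1$ with
$\kappa_j\in\Lambda^2V_3$. The maps $g$ with image $\langle c\rangle$
contribute $3$ to $\rho$ if the $\lambda_j$ are proportional, and $4$
otherwise. Those with image in $\langle b_2,b_3\rangle$ contribute $0$, $4$ or
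$6$ according as the $\kappa_j$ span a space of dimension $0$, $1$ or $2$. This
gives
\[
\begin{array}{c|c|c|c}
\dim\langle\kappa_1,\kappa_2\rangle & \dim\langle\lambda_1,\lambda_2\rangle
& \dim\{(U,[\lambda])\} & \rho\\ \hline
2&2&9&10\\ 1&2&7&8\\ 1&1&6&7
\end{array}
\]
A bad pair with $\kappa_1=\kappa_2=0$ would force $t_1\omega_1+t_2\omega_2$ to
vanish on the three-dimensional space $\Lambda^2V_3\wedge c$. This does not
happen for a general element of $L$.

By Lemma \ref{lem:bertini} there are no bad pairs. So $X$, which contains
$\Pi$, is a smooth fourfold. Finally, $X$ meets the divisor $\{p=1\}$ in
dimension at most $11-8=3$, and the strata above in dimension at most $2$.
\end{proof}

\begin{theorem}\label{thm:72}
The fourfold $X$ of Proposition \textup{\ref{prop:72}} is cylindrical. As the
flag varies, these fourfolds form a family of codimension $5$.
\end{theorem}

\begin{proof}
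Fix a complement $V_4$ of $V_3$ and an equation $\zeta\in V^*$ of $V_6$. For
$a,a'\in V_3$ we have $\omega_j(a,a',\cdot)=\theta_j(a,a')\,\zeta$, where
$\theta_1,\theta_2\in\Lambda^2V_3^*$ are independent. So $\theta_j=f_j\wedge f_3$
for some basis $f_1,f_2,f_3$ of $V_3^*$.

A subspace $U$ with $U\cap V_3=0$ is the graph of a linear map $V_4\to V_3$,
with components $\phi_1,\phi_2,\phi_3\in V_4^*$. The equations of $X$ in this
chart are
\[
\zeta\wedge\phi_j\wedge\phi_3+(\text{terms of degree}\le1)=0
\quad\text{in }\Lambda^3V_4^*,\qquad j=1,2.
\]
Fix the three coordinates of $\phi_3$ modulo $\zeta$. We are left with eight
linear equations in nine unknowns, so Lemma \ref{lem:linear}(a) applies.

The space $L$ has codimension $20$, and the flags depend on $15$ parameters.
The last assertion now follows from Lemma \ref{lem:planes}.
\end{proof}

\section{Cylindrical K\"uchle fourfolds of degrees 66 and 61}\label{sec:66}

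Let $V=A\oplus B\oplus C$ with summands of dimensions $2,3,2$. Put
$V_5=A\oplus B$ and $\Pi=\{U\mid A\subset U\subset V_5\}\subset\Gr(3,V)$.
Consider the following spaces of sections of $\Lambda^2\UUU^*$,
$\Lambda^3\QQQ$ and $\OOO(1)$:
\begin{align*}
L_1&=\{\mu\in\Lambda^2V^*\mid\mu(A,V_5)=0\},\\
L_2&=A\wedge V_5\wedge V+\Lambda^3V_5\subset\Lambda^3V,\\
L_3&=\{\nu\in\Lambda^3V^*\mid\nu(A,A,V_5)=0\}.
\end{align*}
They depend only on the flag $A\subset V_5$, have codimensions $7$, $11$ and
$3$, and vanish on $\Pi$. The space $L_2$ is spanned by the monomials with at
least as many factors from $A$ as from $C$. Let $O\subset\Gr(3,V)$ be the open
set where $U\cap A=0$ and $\dim U\cap V_5=1$.

\begin{proposition}\label{prop:66}
The zero schemes of general elements
\[
(\mu,\tau,\nu)\in L_1\oplus L_2\oplus L_3\quad\text{and}\quad
(\mu_1,\mu_2,\nu_1,\nu_2)\in L_1^{\oplus2}\oplus L_3^{\oplus2}
\]
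are smooth fourfolds $X_{66}$ and $X_{61}$. The first one meets $O$.
\end{proposition}

\begin{proof}
Let $Y$ be the zero scheme of $(\mu,\tau)$ or of $(\mu_1,\mu_2)$. It suffices
for smoothness to show that $Y$ is smooth of the expected dimension outside a
finite set disjoint from $\Pi$. Indeed, $L_3$ is the system of all hyperplanes
through $\Pi$. Its general member misses that finite set and is transverse to
$Y$ outside $\Pi$. It is also transverse along $\Pi$, because a general section
of the globally generated bundle $\NNN_{\Pi/Y}^*(1)$, of rank at least $3$, has
no zeros. In the second case we apply this twice.

The pair $\mu_1=\sum_{i=1}^3x_{i-1}\wedge y_i$, $\mu_2=\sum_{i=1}^3x_i\wedge y_i$
is Kronecker's normal form of a general pair of skew forms in seven variables.
So its zero scheme is a smooth sixfold. It lies in $L_1^{\oplus2}$ if $A$ is the
$(x_0,x_3)$-coordinate plane and $V_5=\{y_1=y_3=0\}$. This settles the second
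case.

Similarly, the trivector
\[
e_0\wedge\sum_{i=1}^3e_i\wedge e_{-i}+e_1\wedge e_2\wedge e_{-3}
+e_{-1}\wedge e_{-2}\wedge e_3
\]
represents the open orbit in $\Lambda^3V$. It lies in $L_2$ for
$A=\langle e_2,e_3\rangle$ and $B=\langle e_{-1},e_0,e_1\rangle$. So a general
$\tau\in L_2$ is transverse to zero. Apply Lemma \ref{lem:bertini} to
$L=L_1\oplus L_2$. By the preceding remark we need only consider
$\lambda=(\lambda_1,\lambda_2)\in\Lambda^2U\oplus\Lambda^3U^\perp$ with
$\lambda_1\ne0$. Note that $N(\lambda)=N(\lambda_1)+N(\lambda_2)$.

Up to the stabilizer of the flag, $U$ is a sum of subspaces of $A$, $B$ and
$C$. The three dimensions label its orbit. Counting monomials gives
\[
\begin{array}{c|cccccccc}
\text{orbit}&012&021&102&111&030&120&201&210\\ \hline
\text{dimension}&12&10&9&8&6&5&4&2\\
\dim(L_1)_U^\perp&0&0&0&1&0&2&1&3\\
\dim(L_2)_U^\perp&0&0&0&1&2&2&3&4\\
r&7&7&7&5&5&3&3&0
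\end{array}
\]
The first orbit is $O$ and the last is $\Pi$. The table shows that
$\dim(Y\setminus O)\le3$, which will give the last assertion. Below $a,b,c$,
with or without indices, denote basis vectors of $A,B,C$. For a monomial
$\lambda_i$, the space $N(\lambda_i)$ has one generator for each way to replace
a factor by a basis vector outside $U$ (outside $U^\perp$ for $i=2$) so that the
new monomial is not annihilated by $L_i$.

On the orbit $111$ we have $\lambda_1=a\wedge b$ and $\rho\ge4$. The bad pairs
form a set of dimension at most $8+1-5-4=0$. On $120$ we have
$\lambda_1=a\wedge b$ and $\rho\ge5$, and the bound is $5+3-3-5=0$. On $201$ we
have $\lambda_1=a_1\wedge a_2$. If $\lambda_2=0$, then $\rho=2$, and the bound
is $4-3-2<0$. Otherwise $\lambda_2=b_1^*\wedge b_2^*\wedge c^*$ and $\rho\ge6$,
and the bound is $4+3-3-6<0$.

It remains to exclude bad pairs with $U\in\Pi$. If $\lambda_1\in\Lambda^2A$,
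then $N(\lambda_1)=A\otimes C^*$. Otherwise $\lambda_1=a\wedge v$ with
$v\in U\setminus A$, and $N(\lambda_1)=a\otimes U^\perp+v\otimes C^*$. A nonzero
$\lambda_2$ spans $\Lambda^3T$ for a hyperplane $T\subset U^\perp$. If
$T\supset C^*$, then $N(\lambda_2)=A\otimes C^*$. Otherwise
$N(\lambda_2)=A\otimes T+U\otimes(T\cap C^*)$. We obtain
\[
\begin{array}{c|c|c|c}
\lambda_1&\lambda_2&\dim\{(U,[\lambda])\}&\rho\\ \hline
\notin\Lambda^2A&0&4&6\\
\notin\Lambda^2A&T\supset C^*&6&8\\
\notin\Lambda^2A&T\not\supset C^*&8&\ge9\\
\in\Lambda^2A&T\not\supset C^*&6&\ge7
\end{array}
\]
In the remaining case $[\lambda]$ lies in the projectivization $\PP^3$ of
$\Lambda^2A\oplus(B^*\wedge\Lambda^2C^*)$. The vanishing of
$\lambda\circ ds_U\in A\otimes C^*$ amounts to four independent conditions on
$s$ which do not depend on $U$. So this case does not occur for a general $s$
either.
\end{proof}

\begin{sit}\label{sit:chart2}{\bf Charts.}
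Fix a basis $c_1,c_2$ of $C$ and a nonzero form $\ell\in B^*$, and put
$B'=\ker\ell$. The subspaces
\[
U=\langle b+\alpha,\ c_1+\beta_1+\gamma_1,\ c_2+\beta_2+\gamma_2\rangle
\]
with $b\in B$, $\ell(b)=1$, $\beta_i\in B'$ and $\alpha,\gamma_i\in A$ form a
chart $\A^{12}$. These charts cover $O$. A form $\mu\in L_1$ vanishes on $U$ if
and only if
\begin{align}
\mu(\alpha,c_i)+\mu(b,c_i+\beta_i)&=0\qquad(i=1,2),\label{eq:mu1}\\
\mu(\gamma_1,c_2)+\mu(c_1,\gamma_2)&=-\mu(c_1+\beta_1,c_2+\beta_2).
\label{eq:mu2}
\end{align}
The equation given by $\nu\in L_3$ has degree at most $1$ in
$\gamma=(\gamma_1,\gamma_2)$, with linear part
\begin{equation}\label{eq:nu}
\nu(b+\alpha,\gamma_1,c_2)+\nu(b,\gamma_1,\beta_2)
+\nu(b+\alpha,c_1,\gamma_2)+\nu(b,\beta_1,\gamma_2).
\end{equation}
\end{sit}

\begin{theorem}\label{thm:66}
The fourfold $X_{66}$ of Proposition \textup{\ref{prop:66}} is cylindrical. As
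the flag varies, these fourfolds form a family of codimension $5$.
\end{theorem}

\begin{proof}
Take a chart which meets $X_{66}$, and put $z=b$ and
$u=(\alpha,\beta_1,\beta_2)$. The projection $V\to A\oplus B'$ with kernel $U$
sends $b$ to $-\alpha$ and $c_i$ to $-\beta_i-\gamma_i$. The image of $\tau$
has two components in $A\otimes\Lambda^2B'$ and two in $\Lambda^2A\otimes B'$.
By the definition of $L_2$, the first two do not involve $\gamma$ and have
degree at most $1$ in $u$. The other two have degree at most $1$ in $\gamma$,
and the coefficients of $\gamma$ depend only on $b$.

The latter two equations, \eqref{eq:mu2}, and the equation given by $\nu$ form
a $4\times4$ linear system in $\gamma$. Only the row \eqref{eq:nu} of its matrix
depends on $u$, and it has degree at most $1$. So Lemma \ref{lem:linear}(b)
applies. The flags depend on $16$ parameters, so the codimension is
$7+11+3-16=5$ by Lemma \ref{lem:planes}.
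\end{proof}

\begin{theorem}\label{thm:61}
The fourfold $X_{61}$ of Proposition \textup{\ref{prop:66}} contains an open
subset isomorphic to $\A^1\times\Gm^3$. As the flag varies, these fourfolds form
a family of codimension $4$.
\end{theorem}

\begin{proof}
A general pencil of $2\times2$ matrices is diagonalizable. So we can choose
bases of $A$, $C$ and $\langle\mu_1,\mu_2\rangle$ such that $\mu_j(a_i,c_k)$
equals $1$ for $i=j=k$ and $0$ otherwise. Let $k_j\in B$ span the kernel of
$\mu_j|_B$. Define linear forms on $B$ by
\begin{align*}
p_j(b)&=\nu_j(b,a_1,k_1)-\mu_2(b,k_1)\,\nu_j(a_2,a_1,c_2),\\
q_j(b)&=\nu_j(b,k_2,a_2)-\mu_1(b,k_2)\,\nu_j(a_1,c_1,a_2).
\end{align*}
They are general subject to $p_j(k_1)=q_j(k_2)=0$. Hence $D=p_1q_2-p_2q_1$
defines a smooth conic in $\PP(B)$ through $[k_1]$ and $[k_2]$. Choose $\ell$ to
be the equation of a tangent line. Then
$Z=\{\ell D\ne0\}\subset\PP(B)$ is isomorphic to $\A^1\times\Gm$.

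We solve the equations of $X_{61}$ over $Z$. For $i\ne j$, equation
\eqref{eq:mu1} for $\mu_j$ confines $\beta_i$ to an affine line with direction
$k_j-\ell(k_j)b$. As $Z$ is affine, we can write
\[
\beta_i=\beta_i^0(b)+u_i\,(k_j-\ell(k_j)b),
\]
with $\beta_i^0$ regular on $Z$ and $u_i\in\A^1$. For $i=j$, equation
\eqref{eq:mu1} says that the $a_i$-coordinate of $\alpha$ equals
$-\mu_i(b,c_i+\beta_i)$. The two equations \eqref{eq:mu2} determine the
$a_2$-coordinate of $\gamma_1$ and the $a_1$-coordinate of $\gamma_2$.

There remain the $a_i$-coordinates $g_i$ of $\gamma_i$. By \eqref{eq:nu}, the
equation given by $\nu_j$ has the form
\[
(p_ju_2+p_j')\,g_1+(q_ju_1+q_j')\,g_2=f_j(b,u_1,u_2),
\]
with $p_j',q_j'$ regular on $Z$. The determinant of this system is
\[
t_2=Du_1u_2+e_1u_1+e_2u_2+e_0,\qquad e_i\in\OOO(Z).
\]
Put $t_1=Du_1+e_2$, so that $t_2=t_1u_2+e_1u_1+e_0$. The subset
$\{t_1t_2\ne0\}$ of $Z\times\A^2$ is isomorphic to an open subset of $X_{61}$,
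and $(b,t_1,t_2)$ identifies it with $Z\times\Gm^2$. The codimension is
$14+6-16=4$ by Lemma \ref{lem:planes}.
\end{proof}

\section{Cylindrical Fano varieties of large dimension}\label{sec:high}

\begin{sit}\label{sit:ku}{\bf Stable objects on a cubic threefold.}
Let $Y$ be a smooth cubic threefold, $\Sigma$ its surface of lines, and $J$ its
intermediate Jacobian, of dimension $5$. The Kuznetsov component
$\Ku(Y)=\langle\OOO_Y,\OOO_Y(1)\rangle^\perp$ has a Serre functor $S$ with
$S^3\simeq[5]$ \cite{Ku04}. Its numerical Grothendieck group, with the quadratic
form $-\chi(u,u)$, is the hexagonal lattice \cite{BMMS}. There is a stability
condition on $\Ku(Y)$ \cite{BLMS} which is preserved by $S$ up to the action of
$\widetilde{\operatorname{GL}}{}_2^+(\mathbb R)$, and for which the ideal sheaves
of lines are stable \cite{PY}. We identify points $F\in\Sigma$ with these
sheaves; they satisfy $\chi(F,F)=-1$.

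Normalize the stability condition so that its central charge satisfies
$|Z(u)|^2=-\chi(u,u)$ and the sheaves $F$ have phase $\phi(F)=0$. Then $S$ acts
by a rotation, so it raises all phases by $5/3$. We write $(x,y)$ for the class
with central charge $-x+ye^{\pi i/3}$. Thus $[F]=(-1,0)$ and $S(x,y)=(x-y,x)$,
and Serre duality forces
\[
\chi\bigl((x,y),(x',y')\bigr)=-xx'-yy'+yx'.
\]

We work in the abelian category $\AAA$ generated by the semistable objects with
phases in $[0,1)$. Its nonzero objects have $y\ge0$. Their phase increases with
$x/y$, is positive exactly when $y\ge1$, and exceeds $1/3$ exactly when $x\ge1$.
Each $F\in\Sigma$ is a simple object of $\AAA$. By Serre duality, $\Ext^i$
vanishes on $\AAA$ for $i\ge3$, and for semistable objects
\begin{equation}\label{eq:vanish}
\Ext^2(E_2,E_1)=0\quad\text{if}\quad\phi(E_2)-\phi(E_1)<1/3.
\end{equation}
In particular, $\Ext^2(F,E)=0$ for all $E\in\AAA$. Hence $\dim\Ext^1(F,F)=2$,
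and $\dim\Hom(F,E)\ge x$ if $E$ has class $(x,y)$.
\end{sit}

For a primitive class $u$, let $M(u)$ be the moduli space of stable objects of
$\AAA$ of class $u$. It carries a universal family, as $\chi$ is unimodular.
The second Chern class defines an Abel--Jacobi map $\Phi\colon M(u)\to J$, up to
translation. We denote its fibers by $M(u)_c$. On $\Sigma$ it is the Albanese map
\cite{CG}.

\begin{theorem}[{\cite[Theorem 1.4, \S 1.2, Theorem 7.10]{LLPZ}}]
\label{thm:LLPZ}
The variety $M(u)$ is smooth, irreducible and projective of dimension
$1-\chi(u,u)$. If this dimension exceeds $5$, then $\Phi$ is surjective with
connected fibers. In this case, for general $c\in J$, the fiber $M(u)_c$ is a
smooth Fano variety with primitive canonical class, and the restriction
$H^2(M(u),\QQ)\to H^2(M(u)_c,\QQ)$ has rank $1$.
\end{theorem}

Fix an odd integer $b\ge5$, and put $v=(1,b)$ and $w=(2,b)=v-[F]$. Then
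\[
\dim M(v)=b^2-b+2,\qquad\dim M(w)=b^2-2b+5.
\]
We shall show that a general fiber $M(v)_c$ has the properties required in
Theorem \ref{thm:high}. To this end we compare the two moduli spaces through
extensions
\begin{equation}\label{eq:ext}
0\longrightarrow F\longrightarrow E\longrightarrow G\longrightarrow0,
\qquad F\in\Sigma,\quad[E]=v,\quad[G]=w.
\end{equation}
We normalize the Abel--Jacobi maps so that $\Phi(E)=\Phi(G)+\Phi(F)$.
Birational maps built from such extensions are used in \cite[\S 6]{LLPZ} and,
for curves, in \cite{KS}. Here we also need to control them in codimension $1$.

\begin{sit}{\bf Counting parameters.}
Define the {\em defect} of a bounded family $\FFF$ of objects of $\AAA$ of class
$u$ by $\df\FFF=-\chi(u,u)-\dim\FFF$, where the dimension is taken in the moduli
stack. The semistable objects of a given class form a stack of finite type
\cite{BLMNPS}. By \eqref{eq:vanish} it is smooth of defect $0$. The defect of a
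subset of $M(u)$ is its codimension. In particular, a single $F\in\Sigma$ has
defect $2$.

Let $\FFF_1,\FFF_2$ have classes $u_1,u_2$. Let $\FFF$ consist of the middle
terms of the sequences $0\to E_1\to E\to E_2\to0$ with $E_i\in\FFF_i$ and
$\dim\Ext^2(E_2,E_1)\le e$. The stack of such sequences maps to
$\FFF_1\times\FFF_2$ with fibers of dimension
$\dim\Ext^1(E_2,E_1)-\dim\Hom(E_2,E_1)\le e-\chi(u_2,u_1)$. It maps
representably onto $\FFF$. Hence
\begin{equation}\label{eq:count}
\df\FFF\ge\df\FFF_1+\df\FFF_2-\chi(u_1,u_2)-e.
\end{equation}
\end{sit}

\begin{lemma}\label{lem:ext2}
Fix $F\in\Sigma$. The locus where $\Ext^2(\,\cdot\,,F)\ne0$ has codimension at
least $b-1$ in both $M(v)$ and $M(w)$.
\end{lemma}

\begin{proof}
If $\Ext^2(E,F)\ne0$, then $F$ embeds in the stable object $E'=SE[-2]$, whose
class is $(1-b,1)$ or $(2-b,2)$. The quotient $Q$ has class $(2-b,1)$ or
$(3-b,2)$. Its Harder--Narasimhan factors have positive phase, so each has
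$y\ge1$. In the first case $Q$ is therefore semistable. In the second case a
maximal destabilizing subobject would have class $(x,1)$ with $x>(3-b)/2$. Its
preimage in $E'$ would have class $(x-1,1)$ with $x-1\ge(3-b)/2>(2-b)/2$,
contrary to the stability of $E'$. So $Q$ is again semistable.

As $\phi(Q)<1/3$, we can apply \eqref{eq:count} with $e=0$. The codimension is at
least $2-\chi(F,Q)\ge b-1$.
\end{proof}

\begin{lemma}\label{lem:quotient}
Fix $F\in\Sigma$. For $E$ outside a closed subset of codimension at least $2$ in
$M(v)$, the cokernel $G$ of every nonzero map $F\to E$ is stable and satisfies
$\Ext^2(G,F)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ext2} we may assume that $\Ext^2(E,F)=0$. Then $\Ext^1(F,F)$
surjects onto $\Ext^2(G,F)$, so the latter has dimension at most $2$.

The Harder--Narasimhan factors of $G$ have phases greater than $\phi(E)>1/3$, so
each has $x\ge1$. As $w$ is primitive, a nonstable $G$ has exactly two factors:
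a subobject of class $(1,y_1)$ and a quotient of class $(1,y_2)$, where
$1\le y_1<y_2$ and $y_1+y_2=b$. By \eqref{eq:vanish} and \eqref{eq:count}, such
objects $G$ form a family of defect at least $1+y_1(y_2-1)\ge b-1$. By Lemma
\ref{lem:ext2}, the same bound holds for the stable $G$ with $\Ext^2(G,F)\ne0$.

Now apply \eqref{eq:count} with $e=2$. The corresponding objects $E$ form a
family of defect at least $2+(b-1)-\chi(F,G)-2=b-3\ge2$.
\end{proof}

\begin{lemma}\label{lem:stable}
For a general $G\in M(w)$ and any $F\in\Sigma$, the middle term of every nonsplit
extension \eqref{eq:ext} is stable.
\end{lemma}

\begin{proof}
Since $G$ is stable, its proper subobjects have $x\le1$. Suppose that $E$ is not
stable. As $v$ is primitive, $E$ has a maximal destabilizing subobject $E_1$,
and $E_1$ has $x\ge1$. If $F\subset E_1$, then $E_1/F$ is a proper subobject of
$G$ with $x\ge2$, which is impossible. So $E_1$ embeds in $G$, and $E_1\ne G$
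because the extension does not split.

Thus $E_1$ has class $(1,y_1)$ and $G/E_1$ has class $(1,y_2)$, with
$y_1,y_2\ge1$. The Harder--Narasimhan factors of $G/E_1$ have $x\ge1$, so $G/E_1$
is semistable. Both phases lie in $(1/3,2/3]$. By \eqref{eq:vanish} and
\eqref{eq:count}, such objects $G$ form a family of defect at least
$1+y_1(y_2-1)>0$. So they are not general.
\end{proof}

Over the open subset of $M(w)\times\Sigma$ where $\Ext^2(G,F)=0$, the spaces
$\Ext^1(G,F)$ form a vector bundle of rank $-\chi(G,F)=b-2$. Let $P$ be its
projectivization. Let $\Omega\subset P$ be the open set of extensions
\eqref{eq:ext} for which $E$ is stable and $\dim\Hom(F,E)=1$.

\begin{proposition}\label{prop:omega}\leavevmode
\begin{enumerate}
\item[(i)] The map $\Omega\to M(v)\times\Sigma$ given by $(E,F)$ is an open
embedding, and its complement has codimension at least $2$.
\item[(ii)] Over a dense open subset of $M(w)\times\Sigma$, the set $\Omega$ is
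the complement in $P$ of a family of quadrics, each defined by a nonzero
$2\times2$ determinant of linear forms.
\end{enumerate}
\end{proposition}

\begin{proof}
The variety $P$ is irreducible, and
\[
\dim P=\dim M(w)+2+(b-3)=\dim(M(v)\times\Sigma).
\]
Its open subset where $E$ is stable maps to $M(v)\times\Sigma$. By Lemma
\ref{lem:quotient}, outside a subset of codimension at least $2$ the fiber over
$(E,F)$ is the nonempty projective space $\PP(\Hom(F,E))$. By the equality of
dimensions, the general fiber is a point. The fibers of positive dimension fill
at most a divisor in $P$, so they lie over a subset of codimension at least $2$.
On $\Omega$ the map is injective, hence an open embedding by Zariski's Main
Theorem. This proves (i).

We have $\dim\Hom(F,E)=1$ if and only if the connecting map
$\Hom(F,G)\to\Ext^1(F,F)$ is injective. This map depends linearly on the
extension class. Its source has dimension at least $2$, and its target has
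dimension $2$. As $\Omega$ is dense, for general $(G,F)$ the map is injective for
some extension. So $\dim\Hom(F,G)=2$, and the determinant is a nonzero quadratic
form on $\Ext^1(G,F)$. Together with Lemma \ref{lem:stable}, this proves (ii).
\end{proof}

\begin{proposition}\label{prop:picard}
A general fiber $M(v)_c$ has Picard rank $1$.
\end{proposition}

\begin{proof}
Let $J^\circ\subset J$ be a dense open subset over which $M(v)\to J$ is smooth
with Fano fibers. We claim that the monodromy action of $\pi_1(J^\circ)$ on $H^2$
of the fibers is trivial. By the global invariant cycle theorem
\cite[Th\'eor\`eme 4.1.1]{De}, the restriction map in Theorem \ref{thm:LLPZ} is
then surjective, and the proposition follows.

Fix a general $c\in J$. Define $\iota\colon\Sigma\to J$ by $\iota(F)=c+\Phi(F)$,
and put $\Sigma^\circ=\iota^{-1}(J^\circ)$. Let $\mathscr X\to\Sigma^\circ$ be
the smooth family with fibers $M(v)_{\iota(F)}$. The part $\Omega_c$ of $\Omega$
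lying over $M(w)_c\times\Sigma^\circ$ is an open subset of $\mathscr X$. For
general $F$, its fiber over $F$ has complement of codimension at least $2$ in
$M(v)_{\iota(F)}$, by Proposition \ref{prop:omega}(i). This fiber is also open in
a projective bundle over an open subset of the smooth irreducible variety
$M(w)_c$.

Hence $\Pic(M(v)_{\iota(F)})$ is generated by $\OOO_P(1)$ and the pullback of
$\Pic(M(w)_c)$. These line bundles are defined on $\Omega_c$, so they extend to
$\mathscr X$. Since $H^2=\Pic$ on a smooth Fano variety,
$\pi_1(\Sigma^\circ)$ acts trivially.

Let $D\subset J\setminus J^\circ$ be a prime divisor. The map
$D\times\Sigma\to J$, $(d,F)\mapsto d-\Phi(F)$, is dominant. Indeed, otherwise $D$
would be invariant under the differences $\Phi(F)-\Phi(F')$, and these generate
$J$. By generic smoothness and the generality of $c$, the map $\iota$ is
transverse to $D$ at some point of $\Sigma$ lying over a general point of $D$. So
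a small loop around $D$ comes from $\Sigma^\circ$ and acts trivially. Therefore
the monodromy factors through $\pi_1(J)$. Finally,
$\pi_1(\Sigma^\circ)\to\pi_1(J)$ is surjective because $J$ is the Albanese
variety of $\Sigma$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:high}}]
Let $(c,F)\in J\times\Sigma$ be general, and put $X=M(v)_{c+\Phi(F)}$. By Theorem
\ref{thm:LLPZ} and Proposition \ref{prop:picard}, $X$ is a smooth Fano variety of
dimension $b^2-b-3$ with $\Pic(X)=\ZZ\cdot K_X$.

Put $K=\CC(M(w)_c)$ and $k=b-3\ge2$. By Proposition \ref{prop:omega}, an open
subset of $X$ maps to $M(w)_c$ with generic fiber $\PP^k_K\setminus Q$, where the
quadric $Q$ is given by a $2\times2$ determinant of linear forms over $K$. It
suffices to find a cylinder over $K$ in this fiber, since it spreads out over an
open subset of the base.

The first column of the matrix vanishes on a nonempty $K$-linear subspace of $Q$.
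So $Q$ has a $K$-point $p$. If $Q$ is singular at $p$, then the projection from
$p$ makes $\PP^k_K\setminus Q$ a locally trivial $\A^1$-bundle. If $Q$ is smooth
at $p$, then its equation can be written as $x_0x_1+q(x_2,\dots,x_k)=0$. The part
of $\PP^k_K\setminus Q$ in the chart $x_1=1$ is then isomorphic to
$\Gm\times\A^{k-1}$. In both cases $X$ is cylindrical.
\end{proof}

\end{document}
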